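\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sk}{\overline{\mathcal{S}}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\Pin}{\mathring{\mathcal{P}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\Dual}{\mathscr{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Specm}{\operatorname{MaxSpec}}
\newcommand{\Indecomp}{\operatorname{Indecomp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
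\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Semi-weight representations via adapted triangulations]{Semi-weight representations of reduced stated skein algebras via adapted triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57R56, 16G20}

\begin{document}

\begin{abstract}
We give a short computation of the fibers of a reduced stated skein algebra over its Frobenius center, at an odd root of unity and for every connected essential marked surface. We deduce the description, due to Karuo and Korinman, of the Azumaya and fully Azumaya loci and of the simple and projective semi-weight representations, without their hypothesis on the boundary. The three remaining assertions of their theorem, which concern indecomposable representations, are false as printed. We give counterexamples and prove sharp corrected statements.
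\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background on semi-weight representations}

Let $\bS=(\Sigma,\mathcal{A})$ be a connected \textit{essential marked surface}. Thus $\Sigma$ is a compact connected oriented surface, of genus $g$ and with $n$ boundary components, and $\mathcal{A}$ is a nonempty finite family of disjoint intervals in $\partial\Sigma$, the \textit{boundary edges}. The boundary components without edges are the \textit{inner punctures}. They form a set $\Pin$, and the other components form a set $\Gamma^{\partial}$. Fix a root of unity $A^{1/2}$ of odd order $N\geq 3$, put $q=A^2$, and let $\Sk=\Sk_A(\bS)$ be the reduced stated skein algebra of Costantino and L\^e \cite{CL}. All representations are finite dimensional.

The center $Z$ of $\Sk$ is generated by the image $Z^0$ of the Frobenius morphism, the peripheral loops $\gamma_p$ ($p\in\Pin$) and invertible elements $\alpha_\partial$ ($\partial\in\Gamma^\partial$). A point $x$ of $X=\Specm(Z^0)$ has a maximal ideal $\mathfrak{m}_x$, a character $\chi_x$ and a holonomy $\rho_x$ with values in $\SL_2(\C)$. It is \textit{central at} $p$ if $\rho_x(\gamma_p)=\pm 1$. The points of $\hX=\Specm(Z)$ above $x$ are the tuples $\hx=(x,h_p,h_\partial)$ with $T_N(h_p)=\chi_x(\gamma_p)$ and $h_\partial^N=\chi_x(\alpha_\partial)$, where $T_N(z+z^{-1})=z^N+z^{-N}$. If $D$ is the PI-degree of $\Sk$, the \textit{Azumaya locus} $\mathcal{AL}\subset\hX$ is the set where $\Sk/\hx\Sk\cong\Mat_D(\C)$. The \textit{fully Azumaya locus} $\mathcal{FAL}\subset X$ consists of the points all of whose lifts lie in $\mathcal{AL}$.

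A module is a \textit{weight} module if $Z$ acts semisimply, and a \textit{semi-weight} module if $Z^0$ does. The finite dimensional algebra $\Sk_x=\Sk/\mathfrak{m}_x\Sk$ is a product of algebras $\Sk(\hx)$ indexed by the lifts of $x$, the ideal $\hx$ being nilpotent in $\Sk(\hx)$. The category $\overline{\mathcal{C}}$ of semi-weight modules is therefore the direct sum of the categories of $\Sk(\hx)$-modules. A nonzero $\Sk(\hx)$-module has \textit{classical shadow} $x$ and \textit{maximal shadow} $\hx$, and its annihilator in $Z$ is its \textit{full shadow}.

Karuo and Korinman \cite[Theorem 1.2]{KK} studied $\overline{\mathcal{C}}$ when $\Pin=\emptyset$ or when some boundary component carries two edges. They first show that $\Sk$ is Azumaya if $\Pin=\emptyset$. This step uses Muller's identification of $\Sk$ with a quantum cluster algebra and with its upper cluster algebra \cite{Mu}, the Poisson geometric theorem of Muller, Nguyen, Trampel and Yakimov \cite{MNTY}, and a separate theorem for surfaces with one edge \cite{K2}. They then list the modules of the punctured bigon, using work of Brown--Gordon \cite{BG} and Suter \cite{Su}, and attach the punctures by a gluing theorem. The case of a single edge and some inner punctures is left as a conjecture in \cite[Section 8.4]{KK}. Huang and Wang \cite{HW} have since constructed a generalized cluster structure in the presence of punctures, and they expect it to help determine the Azumaya locus through \cite{MNTY}.

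\subsection{Main results}

Fix $\hx=(x,h_p,h_\partial)$. The condition $T_N'(h_p)=0$ means that $\chi_x(\gamma_p)\in\{2,-2\}$ and $h_p\notin\{2,-2\}$. Among the punctures satisfying it, let $\Pin_2$ be the set of those at which $x$ is central and $\Pin_1$ the set of the others. The remaining punctures form $\Pin_0$. Put
$$\ell=|\Pin_1|,\qquad m=|\Pin_2|.$$
Let $\Dual=\C[t]/(t^2)$ and $\B=\C[\xi,\eta]/(\xi^2,\eta^2)\rtimes\Z/2$. A $\B$-module is a $\Z/2$-graded vector space with two commuting odd operators $\xi,\eta$ of square zero. All our results follow from the next theorem.

\begin{theorem}\label{thm_blocks}
For every connected essential marked surface and every $\hx\in\hX$, there is an isomorphism
$$\Sk(\hx)\cong\Mat_{D/N^m}(\C)\otimes\Dual^{\otimes\Pin_1}\otimes\bigotimes_{p\in\Pin_2}U(p),$$
where each $U(p)$ is Morita equivalent to $\B$. Hence the category of $\Sk(\hx)$-modules is equivalent to that of $\Dual^{\otimes\ell}\otimes\B^{\otimes m}$-modules. Under this equivalence $\alpha_\partial$ acts by $h_\partial$, and $\gamma_p-h_p$ acts by $0$, $t_p$ or $\xi_p\eta_p$ according as $p$ lies in $\Pin_0$, $\Pin_1$ or $\Pin_2$.
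\end{theorem}

The algebra $\Dual$ has two indecomposable modules, $S=\C$ and $P=\Dual$. Those of $\B$ are indexed by two copies $\Delta\sqcup\overline{\Delta}$ of the set
$$\Delta=\{S,P\}\sqcup\{(j+1,j),(j,j+1):j\geq1\}\sqcup\big(\{(j,j):j\geq1\}\times\mathbb{CP}^1\big),$$
see Lemma \ref{lem_kronecker}. As in \cite{KK}, a \textit{coloring} $\sigma\in\col(\hx)$ assigns $S$ to each puncture of $\Pin_0$, an element of $\{S,P\}$ to each puncture of $\Pin_1$, and an element of $\Delta\sqcup\overline\Delta$ to each puncture of $\Pin_2$. Let $V_\sigma$ be the $\Sk(\hx)$-module corresponding to $\bigotimes_p\sigma(p)$, and let $\Indecomp(\hx)$ be the set of isomorphism classes of indecomposable $\Sk(\hx)$-modules.

\begin{theorem}\label{thm_main}
Let $\bS$ be any connected essential marked surface and let $\hx\in\hX$.
\begin{enumerate}
\item The point $\hx$ lies in $\mathcal{AL}$ if and only if $m=0$, if and only if $\hX$ is smooth at $\hx$.
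\item A point $x$ lies in $\mathcal{FAL}$ if and only if it is central at no inner puncture. In that case, the full shadow separates the elements of $\Indecomp(\hx)$ if and only if $\ell\leq1$. It then identifies them with the ideals of $Z$ which contain $\mathfrak{m}_x$ and have radical $\hx$.
\item The map $\sigma\mapsto V_\sigma$ is an injection $\col(\hx)\to\Indecomp(\hx)$. It is a bijection if and only if $\ell+m\leq1$.
\item The module $V_\sigma$ is a weight module if and only if $\sigma$ avoids $P$ and $\overline P$. These are all the weight modules in $\Indecomp(\hx)$ if and only if $m\leq1$. So $\Indecomp(\hx)$ contains one weight module if $m=0$, and infinitely many if $m\geq1$.
\item The simple modules with shadow $\hx$ are the $2^m$ modules $V_\sigma$ for which $\sigma$ has values in $\{S,\overline S\}$.
\item The elements of $\Indecomp(\hx)$ which are projective in $\overline{\mathcal{C}}$ are the $2^m$ modules $V_\sigma$ with $\sigma(\Pin_1)\subset\{P\}$ and $\sigma(\Pin_2)\subset\{P,\overline P\}$.
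\end{enumerate}
\end{theorem}

The items are numbered as in \cite[Theorem 1.2]{KK}. Items (1), (5), (6) and the first sentence of (2) are the assertions made there, extended to all connected essential surfaces, including those of the conjecture. \textit{The other three assertions cannot be proved as printed, because they are false.} In \cite{KK}, the classification by full shadows in (2) and the bijection in (3) are claimed for all $\ell$ and $m$, and (4) claims exactly $4^m$ indecomposable weight modules. Section \ref{sec_counter} gives counterexamples within the hypotheses of \cite{KK}. Items (2)--(4) say how much remains true, and Theorem \ref{thm_blocks} describes the category in every case.

The proof lets the triangulation depend on the point $x$. We choose one with as few arcs vanishing at $x$ as possible. Then no face has two vanishing sides, so each vanishing arc lies alone in a quadrilateral or a punctured bigon whose sides are invertible in $\Sk_x$. After multiplication by monomials, the generators attached to different cells commute. A dimension count shows that $\Sk_x$ is the tensor product of the resulting small algebras.

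We quote only background results: the diagrammatic description of $\Sk$, its embedding in a quantum torus, its center and PI-degree, and the description of $X$ (Theorems \ref{thm_LY}, \ref{thm_LP}, \ref{thm_center} and \ref{thm_KQ}), together with Kronecker's classification of pencils of matrices. No result of \cite{KK,MNTY,K2,BG,Su} is used.

Several of the ideas come from elsewhere. Minimizing the number of degenerate edges and arguing by flips is due to Allegretti and Bridgeland \cite{AB}, for framed local systems. Vanishing arcs were studied by Beyer and Muller \cite{BM} and by Beyer \cite{Be}, and localizing until the mutable variables no longer interact is familiar from locally acyclic cluster algebras \cite{Mu2}. Lemmas \ref{lem_exchange} and \ref{lem_generation} are versions of computations in \cite{Mu,LP}. The algebras of the cells are quotients of generalized Weyl algebras \cite{Ba}, and we treat them by the method of \cite{DGO}. The description of the blocks of the small quantum group through the Kronecker quiver goes back to \cite{Su} and also appears in \cite{KK}. Our contribution is to combine these ideas into a factorization of every fiber $\Sk_x$.

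\subsection{Plan of the paper}

Section \ref{sec_skein} collects the facts we need about skein algebras. Section \ref{sec_moduli} constructs the adapted triangulations, and Section \ref{sec_cells} studies the algebras of the cells. Theorem \ref{thm_blocks} is proved in Section \ref{sec_cutting} and Theorem \ref{thm_main} in Section \ref{sec_classification}.

\section{Reduced stated skein algebras}\label{sec_skein}

\begin{convention}
For a disc with one or two boundary edges, $\Sk$ is $\C$ or $\C[z^{\pm1}]$, we have $D=1$, and both theorems are immediate. We exclude these two surfaces from now on, and write $k=|\Pin|$.
\end{convention}

\subsection{Diagrams}

Shrink each boundary edge to a marked point.

\begin{definition}[Diagrams and arcs]
A \textbf{diagram} is a generically immersed compact $1$-manifold in $\Sigma$ with its ends at marked points, together with over/under information at its interior crossings. An \textbf{arc} is a noncontractible interval without crossings. A \textbf{boundary arc} is an arc running along $\partial\Sigma$ from one marked point to the next.

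The ends at a marked point are linearly ordered by turning around it. For two ends $u,v$, put $\epsilon(u,v)=1$ if $u<v$, $\epsilon(u,v)=-1$ if $u>v$, and $\epsilon(u,v)=0$ otherwise. For diagrams $L,L'$, let $\omega(L,L')$ be the sum of $\epsilon(u,v)$ over the ends $u$ of $L$ and $v$ of $L'$.
\end{definition}

The \textbf{Muller algebra} \cite{Mu,LP} is spanned by isotopy classes of diagrams, which obey the following rules. A crossing equals $A$ times one resolution plus $A^{-1}$ times the other. A trivial loop equals $-A^2-A^{-2}$, and a crossingless diagram containing a contractible interval is zero. The product $LL'$ is $A^{\omega(L,L')/2}$ times the diagram obtained by placing $L$ over $L'$.

\begin{theorem}[{\cite[Theorem 5.2]{LY}}]\label{thm_LY}
The algebra $\Sk$ is the localization of the Muller algebra at the boundary arcs. An arc $\alpha$ corresponds, up to a power of $A^{1/2}$, to the stated arc $\alpha_{++}$. This also holds for $A^{1/2}=1$.
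\end{theorem}

\subsection{Triangulations}

\begin{definition}[Triangulations, cells and flips]
A \textbf{triangulation} $\T$ is a set of disjoint, pairwise nonisotopic arcs which contains the boundary arcs and cuts $\Sigma$ into triangles and once-punctured monogons, its \textbf{faces}. These are the quasitriangulations of \cite{LP}, and they exist for all our surfaces. We write $e_p$ for the side of the monogon containing $p$.

Since all vertices lie on $\partial\Sigma$, an interior arc $e\in\T$ borders two distinct faces, at least one of which is a triangle. Glued along $e$, they form the \textbf{cell} of $e$. It is a punctured bigon if $e=e_p$ for some $p$, and a quadrilateral otherwise. The \textbf{flip} $e'$ is the loop around $p$ based at the other corner of the bigon, or the other diagonal of the quadrilateral. Replacing $e$ by $e'$ gives a triangulation.
\end{definition}

If $\T$ has $f$ triangles, then $2-2g-n=|\mathcal{A}|-|\T|+f$ and $3f+k=2|\T|-|\mathcal{A}|$. Hence
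\begin{equation}\label{eq_euler}
|\T|=2(3g-3+n+|\mathcal{A}|)+|\Gamma^\partial|.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{LP}, after \cite{Mu}}]\label{thm_LP}
The Muller algebra, and hence $\Sk$, embeds in the quantum torus over the polynomial ring $\C[\gamma_p:p\in\Pin]$ with generators $\alpha^{\pm1}$ \textup{(}$\alpha\in\T$\textup{)} and relations $\alpha\beta=A^{\omega(\alpha,\beta)}\beta\alpha$. The embedding is the identity on the $\alpha$ and the $\gamma_p$. In particular $\Sk$ is a domain. This also holds for $A^{1/2}=1$.
\end{theorem}

By a \textit{monomial} we mean a nonzero scalar multiple of a Laurent monomial in the arcs of $\T$. It has an exponent in $\Z^{\T}$, and we extend $\omega$ bilinearly to exponents.

\begin{lemma}\label{lem_exchange}
For each interior arc $e\in\T$ there are monomials $K_e$ and $M_e$ in the sides of its cell with the following properties.
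\begin{enumerate}
\item The exponent $\kappa_e$ of $K_e$ satisfies $\omega(\kappa_e,\beta)=4\delta_{e,\beta}$ for $\beta\in\T$. So $K_ee=q^2eK_e$, and $K_e$ commutes with the other arcs of $\T$.
\item We have $ee'=\Phi_e(K_e)M_e$, where $\Phi_e(K)=1-K$ for a quadrilateral and $\Phi_e(K)=\gamma_p-K-K^{-1}$ for $e=e_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the sides $a_i$ of the cell cyclically, with $i\in\Z/4$ or $i\in\Z/2$. They need not be distinct arcs. Choose the direction so that the $i$-th corner is bounded by an end $u_i$ of $a_i$ and an end $v_i>u_i$ of $a_{i+1}$. For an end $w$ of an arc of $\T$, the difference $\epsilon(u_i,w)-\epsilon(v_i,w)$ is $1$ if $w\in\{u_i,v_i\}$, is $2$ if $u_i<w<v_i$, and is $0$ otherwise. If $n_i$ is the number of ends of $e$ in the $i$-th corner, it follows that
$$\omega\Big(\sum_i(-1)^ia_i,\beta\Big)=\sum_i(-1)^i\big(\delta_{a_i,\beta}+\delta_{a_{i+1},\beta}+2n_i\delta_{e,\beta}\big)=\pm4\delta_{e,\beta},$$
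because the two ends of $e$ lie in corners of the same parity. So we can name the sides $a,b,c,d$ (or $a,b$) in cyclic order in such a way that $\kappa_e=a-b+c-d$ (or $\kappa_e=a-b$) satisfies (1).

In a quadrilateral, resolving the crossing gives $ee'=\zeta ac+\zeta'bd$, where $\zeta,\zeta'$ are powers of $A^{1/2}$. Take $M_e=\zeta'bd$ and $K_e=-\zeta acM_e^{-1}$.

In a bigon, (1) gives $\omega(a,b)=0$. The loops $e$ and $e'$ cross twice. The two resolutions with coefficient $1$ are $a\cup b\cup\gamma_p$ and a pair of contractible intervals. The other two are $a\cup a$ and $b\cup b$. Thus
$$ee'=\zeta(\gamma_pab+A^{\pm2}a^2+A^{\mp2}b^2)$$
for a power $\zeta$ of $A^{1/2}$. Take $M_e=\zeta ab$ and $K_e=-A^{\pm2}ab^{-1}$.
\end{proof}

\subsection{Center}

For $\partial\in\Gamma^\partial$, let $\alpha_\partial$ be the product of the boundary arcs along $\partial$.

\begin{theorem}\label{thm_center}\leavevmode
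\begin{enumerate}
\item \textup{(\cite{BW,LP,KQ})} There is an embedding $Fr:\Sk_{+1}(\bS)\to Z$ with $Fr(\alpha)=\alpha^N$ for every arc and $Fr(\gamma)=T_N(\gamma)$ for every simple loop. Its image is $Z^0$.
\item \textup{(\cite{K1})} The algebra $Z$ is generated by $Z^0$, the $\gamma_p$ and the $\alpha_\partial^{\pm1}$. The algebra $\Sk$ is finitely generated, is a finite $Z^0$-module, and has PI-degree $D=N^{3g-3+n+|\mathcal{A}|}$.
\end{enumerate}
\end{theorem}

We write $\chi_x(\alpha)$ for the value of $Fr(\alpha)$ at $x$, and likewise for loops.

\begin{lemma}\label{lem_rank}
We have $\dim\Sk_x\geq N^{|\T|+k}$ for every $x\in X$. Moreover, as a commutative $Z^0$-algebra, $Z$ is presented by the $n$ generators $\gamma_p,\alpha_\partial$ and the $n$ relations $T_N(\gamma_p)=Fr(\gamma_p)$, $\alpha_\partial^N=Fr(\alpha_\partial)$.
\end{lemma}

\begin{proof}
Theorem \ref{thm_LP} at $A^{1/2}=1$ gives $Z^0\subset\C[T_N(\gamma_p),\alpha^{\pm N}:p\in\Pin,\alpha\in\T]$. So the $N^{|\T|+k}$ ordered products of the $\alpha\in\T$ and the $\gamma_p$ with exponents in $\{0,\dots,N-1\}$ are linearly independent over $Z^0$. By Nakayama's lemma, each fiber of a finite module has dimension at least its generic rank. This proves the inequality.

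The algebra with the stated presentation surjects onto $Z$. It is spanned over $Z^0$ by the products of its generators with exponents less than $N$. Up to scalars, their images belong to the independent family above, so the surjection is injective.
\end{proof}

\section{Classical moduli spaces and adapted triangulations}\label{sec_moduli}

\subsection{Geometric description of $X$}

\begin{theorem}[{\cite[Theorem 3.18]{KQ}, in the normalization of \cite{KK}}]\label{thm_KQ}
There is an isomorphism $x\mapsto\rho_x$ from $X$ to the variety of those $\SL_2(\C)$-representations of the fundamental groupoid of $\Sigma$, based at the marked points, which send each boundary arc, coherently oriented, to a matrix with zero upper left entry. Up to sign, $\chi_x(\alpha)$ is the lower left entry of $\rho_x(\alpha)$ for an arc $\alpha$, and $\chi_x(\gamma)$ is $\tr\rho_x(\gamma)$ for a simple loop $\gamma$.
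\end{theorem}

We say that an arc $\alpha$ \textbf{vanishes} at $x$ if $\chi_x(\alpha)=0$, that is, if $\rho_x(\alpha)$ is upper triangular. Upper triangular matrices form a group, so
\begin{equation}\label{eq_two}
\text{if two sides of a triangle vanish, then so does the third.}
\end{equation}
Boundary arcs are invertible, so they never vanish.

\subsection{Adapted triangulations}

\begin{definition}[Adapted triangulations]
A triangulation $\T$ is \textbf{adapted} to $x$ if it has the least possible number of arcs vanishing at $x$. We write $\T^0$ for the set of these arcs, and put $\T^\times=\T\setminus\T^0$ and $s=|\T^0|$.
\end{definition}

\begin{lemma}\label{lem_adapted}
Let $\T$ be adapted to $x$.
\begin{enumerate}
\item For $e\in\T^0$, the flip $e'$ vanishes.
\item No face has two vanishing sides. Hence the cells of the arcs of $\T^0$ have disjoint interiors, and all their sides lie in $\T^\times$.
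\item If $\chi_x(\gamma_p)=\pm2$, then $x$ is central at $p$ if and only if $e_p\in\T^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise the flip would decrease $s$.

(2) Call a triangle \textit{null} if its three sides vanish. By \eqref{eq_two}, it suffices to show that there is none. Suppose that a null triangle with sides $a,b,e$ meets another triangle along $e$. Each of the two other sides of that triangle forms a triangle with $e'$ and one of $a,b$, so it vanishes by (1) and \eqref{eq_two}. Thus a triangle adjacent to a null one is null. Any two triangles are joined by a chain of adjacent triangles, since $\Sigma$ is connected and a monogon has only one side. So all triangles are null. But as soon as there is a triangle, every arc of $\T$ is a side of one. A boundary arc would then vanish, which is impossible.

(3) The loop $e_p$ is freely homotopic to $\gamma_p$. If $x$ is central at $p$, then $\rho_x(e_p)=\pm1$ and $e_p$ vanishes. Conversely, suppose that $e_p$ vanishes. By (1) so does $e_p'$, which is the conjugate of $e_p$ by a side $a$ of the bigon. So, for a suitable orientation of $a$, the matrix $\rho_x(e_p)$ preserves both the first coordinate line and its image under $\rho_x(a)$. These lines are distinct, because $a$ does not vanish by (2). Hence $\rho_x(e_p)$ is diagonalizable. Its trace is $\pm2$, so it equals $\pm1$.
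\end{proof}

\section{Representations of the cells}\label{sec_cells}

\subsection{The quadrilateral and the punctured bigon}

\begin{definition}[Cell algebras]
Consider generators $E,F,K$ and the relations
\begin{gather}
KE=q^2EK,\qquad FK=q^2KF,\qquad EF=\Phi(K),\qquad FE=\Phi(q^2K),\label{eq_gwa}\\
E^N=F^N=0,\qquad K^N=\lambda.\label{eq_trunc}
\end{gather}
The algebra $W$ is defined by taking $\Phi(K)=1-K$ and $\lambda=1$. For $\lambda\in\C^*$, the algebra $U_\lambda$ is defined by adding a central generator $\gamma$ and taking $\Phi(K)=\gamma-K-K^{-1}$.
\end{definition}

Up to rescaling the generators, $U_{\pm1}$ is the small quantum group of $\mathfrak{sl}_2$. Since $q^2$ has order $N$, the relations \eqref{eq_gwa} alone imply
\begin{equation}\label{eq_norm}
E^NF^N=\prod_{j\in\Z/N}\Phi(q^{2j}K)=
\begin{cases}1-K^N&\text{if }\Phi(K)=1-K,\\ T_N(\gamma)-K^N-K^{-N}&\text{if }\Phi(K)=\gamma-K-K^{-1}.\end{cases}
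\end{equation}
Thus $U_\lambda$ is a product of algebras $U_\lambda(h)$, in which $\gamma-h$ is nilpotent, indexed by the distinct roots $h$ of
\begin{equation}\label{eq_roots}
T_N(z)-\lambda-\lambda^{-1}=\prod_{\mu^N=\lambda}(z-\mu-\mu^{-1}).
\end{equation}
These roots are simple or double.

\begin{lemma}\label{lem_cells}
We have $W\cong\Mat_N(\C)$ and $\dim U_\lambda\leq N^3$. If $T_N'(h)\neq0$, then $U_\lambda(h)\cong\Mat_N(\C)$. If $T_N'(h)=0$, then $U_\lambda(h)$ is Morita equivalent to $\B$, with $\gamma-h$ corresponding to $\xi\eta$.
\end{lemma}

\begin{proof}
In both algebras $EF-FE$ is a polynomial in $K$, and in $U_\lambda$ we have $\gamma=EF+K+K^{-1}$. So both are spanned by the $E^iF^jK^l$ with $0\leq i,j,l<N$.

Put $t=\gamma-h$ and $c_\mu=h-\mu-\mu^{-1}$. Decompose a $U_\lambda(h)$-module into the eigenspaces $V_\mu$ of $K$, where $\mu^N=\lambda$. The module is then a cycle of $N$ spaces, each with a nilpotent operator $t$, joined by $N$ links
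$$E:V_{q^{-2}\mu}\to V_\mu,\qquad F:V_\mu\to V_{q^{-2}\mu}.$$
The conditions are that these maps commute with $t$, that both composites on the link $\mu$ equal $t+c_\mu$, and that $E^N=F^N=0$.

If $c_\mu\neq0$, the two maps of the link are invertible. Identify its two spaces by means of $E$. Then $F=t+c_\mu$, so the link carries no further information. By \eqref{eq_roots}, the number $r$ of remaining links is the multiplicity of $h$. We are left with a cycle of $r$ spaces and maps $\xi,\eta$, induced by $E,F$, such that $\xi\eta=\eta\xi=t$. We have $E^N=\xi^r$ and $F^N=\eta^r\prod_{c_\mu\neq0}(t+c_\mu)$, so the last condition reads $\xi^r=\eta^r=0$. Conversely, given such a cycle with $\xi\eta=\eta\xi$ and $\xi^r=\eta^r=0$, put $t=\xi\eta$ and reinsert the links $(E,F)=(\mathrm{id},t+c_\mu)$. These constructions are mutually inverse equivalences of categories.

For $r=2$ we obtain the $\B$-modules. For $r=1$ we have $\xi=\eta=t=0$ and we obtain vector spaces, a line corresponding to a module of dimension $N$. The algebra is then $\Mat_N(\C)$. The same argument applies to $W$, with $t=0$, $c_\mu=1-\mu$ and $r=1$.
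\end{proof}

\subsection{The modules of $\B$}

A pair of linear maps $\xi,\eta:V_0\to V_1$ defines a $\B$-module in which $\xi$ and $\eta$ kill $V_1$. Kronecker's theorem (see \cite[Section VIII.7]{ARS}) lists the indecomposable pairs. There is one of each dimension $(j+1,j)$ and $(j,j+1)$ for $j\geq0$, and a family of dimension $(j,j)$ indexed by $\mathbb{CP}^1$ for each $j\geq1$. Let $S$ be the pair of dimension $(1,0)$, and let $P=\C[\xi,\eta]/(\xi^2,\eta^2)$, with $1$ even. This attaches a module to each element of $\Delta$. Reversing the parity gives $\overline\Delta$. The pair of dimension $(0,1)$ is $\overline S$.

\begin{lemma}\label{lem_kronecker}
The set $\Delta\sqcup\overline\Delta$ lists the indecomposable $\B$-modules without repetition. The element $\xi\eta$ kills all of them except $P$ and $\overline P$.
\end{lemma}

\begin{proof}
We have $\B=P\oplus\overline P$. The two summands have simple socles and are isomorphic to their duals, so they are indecomposable and injective. Let $V$ be indecomposable. If $\xi\eta v\neq0$ for a homogeneous $v$, then $v$ generates a copy of $P$ or $\overline P$, which is a summand and so equals $V$.

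Otherwise $\xi$ and $\eta$ kill $V''=\xi V+\eta V$. If $V'$ is a graded complement of $V''$, then $V$ is the direct sum of the submodules $V_0'\oplus V_1''$ and $V_1'\oplus V_0''$. So $V$ is an indecomposable pair, up to parity. It is a pair for both parities only if $\xi=\eta=0$, that is, if $V$ is $S$ or $\overline S$.
\end{proof}

\section{Cutting along the nonvanishing arcs}\label{sec_cutting}

Fix $x\in X$ and a triangulation $\T$ adapted to it. This section establishes the following factorization, from which Theorem \ref{thm_blocks} follows.

\begin{proposition}\label{prop_factor}
There is an isomorphism
$$\Sk_x\cong Q\otimes\bigotimes_{e\in\T^0}R_e\otimes\bigotimes_{p\,:\,e_p\in\T^\times}\C[\gamma_p]/\big(T_N(\gamma_p)-\chi_x(\gamma_p)\big).$$
Here $R_e=W$ if the cell of $e$ is a quadrilateral. If $e=e_p$, then $R_e=U_{\lambda_e}$, with $\gamma=\gamma_p$ and $\lambda_e+\lambda_e^{-1}=\chi_x(\gamma_p)$. The algebra $Q$ contains the $\alpha_\partial$. It is a product of copies of $\Mat_{D/N^s}(\C)$, one for each system $(h_\partial)$ of $N$-th roots of the $\chi_x(\alpha_\partial)$, on which $\alpha_\partial=h_\partial$.
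\end{proposition}

Let $\Sk^\times$ be the localization of $\Sk$ at the central elements $\alpha^N$, $\alpha\in\T^\times$. It is a domain, and it surjects onto $\Sk_x$ because these elements become nonzero scalars there.

\begin{lemma}\label{lem_generation}
The algebra $\Sk^\times$ is generated by the $\alpha^{\pm1}$ \textup{(}$\alpha\in\T^\times$\textup{)}, the arcs $e,e'$ \textup{(}$e\in\T^0$\textup{)} and the $\gamma_p$. This also holds for $A^{1/2}=1$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm_LY}, it suffices to generate every diagram $L$. We argue by induction on the number of interior intersection points of $L$ with the arcs of $\T^\times$. Suppose that $L$ meets $\alpha\in\T^\times$, and resolve one crossing between $\alpha$ and $L$ in the product $\alpha L$. In each of the two resolutions, push each half of $\alpha$ slightly towards the side on which it continues. The resulting diagrams meet $\alpha$ once less than $L$ does, and they meet the other arcs as often as $L$ does. Since $L=\alpha^{-1}(\alpha L)$, the induction hypothesis applies.

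If $L$ meets no arc of $\T^\times$, resolve all its crossings. Each term is a scalar multiple of the product of its components. By Lemma \ref{lem_adapted}(2), each component lies in a face or in the cell of an arc $e\in\T^0$. A nontrivial component is therefore a side of this region, one of the arcs $e,e'$, or a peripheral loop.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_factor}]
\textit{Step 1: making the cells commute.} By Lemmas \ref{lem_exchange} and \ref{lem_adapted}(2), the elements $K_e,M_e$ for $e\in\T^0$ are monomials in $\T^\times$, and each $K_e$ commutes with every such monomial. Order $\T^0$. Since $N$ is odd, for $f<e$ we can choose an integer $n_{ef}$ with $\omega(e,f)+4n_{ef}\equiv0\pmod N$. In $\Sk^\times$, put
$$C_e=\prod_{f<e}K_f^{n_{ef}},\qquad E_e=C_ee,\qquad F_e=e'M_e^{-1}C_e^{-1}.$$
By Lemma \ref{lem_exchange}, we have $K_eE_e=q^2E_eK_e$ and $E_eF_e=\Phi_e(K_e)$, and $E_e$ commutes with $E_f$ and $K_f$ for $f\neq e$.

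Since $\Sk^\times$ is a domain, we may cancel $E_e$ on the left. Doing so in $E_eF_eK_e=q^2E_eK_eF_e$ and in $E_eF_eE_e=E_e\Phi_e(q^2K_e)$ gives the other two relations of \eqref{eq_gwa}. Cancelling also shows that an element commuting with $E_e$ and $K_e$ commutes with $F_e$. So for $f\neq e$ the elements $E_f,K_f$ commute with $F_e$, and then, by the same remark for $f$, so does $F_f$. The triples $(E_e,F_e,K_e)$ therefore commute with each other.

In $\Sk_x$ we have $e^N=e'^N=0$ by Lemma \ref{lem_adapted}(1). The arcs $e$ and $e'$ are disjoint from those of $\T^\times$, so they commute with them up to scalars. Hence $E_e^N=F_e^N=0$ in $\Sk_x$, while $K_e^N$ is a nonzero scalar $\lambda_e$. By \eqref{eq_norm}, $\lambda_e=1$ for a quadrilateral and $\lambda_e+\lambda_e^{-1}=\chi_x(\gamma_p)$ for $e=e_p$. We obtain homomorphisms $R_e\to\Sk_x$ with commuting images.

\smallskip
\textit{Step 2: the remaining monomials.} In $\Sk_x$, a monomial in $\T^\times$ is determined up to a scalar by the class of its exponent in $\Lambda=(\Z/N)^{\T^\times}$. Let
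$$\Lambda_0=\{v\in\Lambda:\omega(v,e)=0\text{ for all }e\in\T^0\}.$$
Since $\omega(\kappa_e,f)=4\delta_{e,f}$, we have $\Lambda=\Lambda_0\oplus\bigoplus_e(\Z/N)\kappa_e$ and $|\Lambda_0|=N^{|\T|-2s}$. The monomials with class in $\Lambda_0$ commute with all $E_e$ and $K_e$, hence with all $F_e$. Let $Q\subset\Sk_x$ be the subalgebra they span.

\smallskip
\textit{Step 3: counting dimensions.} Multiplication now defines a homomorphism from the tensor product in the statement to $\Sk_x$. Its image contains $Q$ and the $K_e$, hence all monomials in $\T^\times$, hence also all $e$ and $e'$. It is surjective by Lemma \ref{lem_generation}. By Lemma \ref{lem_cells}, its source has dimension at most
$$N^{|\T|-2s}\cdot N^{2s}\cdot N^k=N^{|\T|+k}.$$
By Lemma \ref{lem_rank}, it is an isomorphism and $\dim Q=|\Lambda_0|$.

\smallskip
\textit{Step 4: the factor $Q$.} It follows that $Q$ is a twisted group algebra of the finite abelian group $\Lambda_0$. So it is semisimple, its center is spanned by monomials, and it is free over its center. The class of a central monomial of $Q$ is $\omega$-orthogonal to $\Lambda_0$, to the $\kappa_e$ and to $\T^0$, hence to all of $\T$. By Theorem \ref{thm_LP}, a representative with nonnegative exponents lies in $Z$. By Theorem \ref{thm_center}, its image in $\Sk_x$ is a polynomial in the $\alpha_\partial$ and the $\gamma_p$. The $\alpha_\partial$ are central monomials in $\T^\times$, so they lie in $Q$, whereas the $\gamma_p$ lie in the other tensor factors. The center of $Q$ is therefore generated by the $\alpha_\partial$.

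The exponents of the $\alpha_\partial$ have disjoint supports, so this center is $\bigotimes_\partial\C[\alpha_\partial]/(\alpha_\partial^N-\chi_x(\alpha_\partial))$. Thus $Q$ has one simple factor for each system $(h_\partial)$. By freeness, each factor has dimension $N^{|\T|-2s-|\Gamma^\partial|}$, which equals $(D/N^s)^2$ by \eqref{eq_euler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_blocks}]
In each tensor factor of Proposition \ref{prop_factor}, take the part on which $\alpha_\partial-h_\partial$ and $\gamma_p-h_p$ are nilpotent. The algebra $Q$ contributes $\Mat_{D/N^s}(\C)$, and each quadrilateral contributes $\Mat_N(\C)$. By Lemmas \ref{lem_adapted}(3) and \ref{lem_cells}, the contribution of a puncture $p$ is given by the following table.
$$\begin{array}{c|c|c}
&T_N'(h_p)\neq0&T_N'(h_p)=0\\ \hline
e_p\in\T^\times\rule{0pt}{13pt}&p\in\Pin_0:\ \C&p\in\Pin_1:\ \Dual\\
e_p\in\T^0&p\in\Pin_0:\ \Mat_N(\C)&p\in\Pin_2:\ U(p):=U_{\lambda_{e_p}}(h_p)
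\end{array}$$
So $s-m$ of the cells contribute $\Mat_N(\C)$, which gives the isomorphism. Morita equivalences are given by invertible bimodules, and these can be tensored over $\C$. This gives the equivalence of categories, with the stated action of $\gamma_p-h_p$.
\end{proof}

\section{Classification of semi-weight representations}\label{sec_classification}

\subsection{The smooth locus}

\begin{lemma}\label{lem_smooth}
The variety $\hX$ is smooth at $\hx$ if and only if $m=0$.
\end{lemma}

\begin{proof}
The varieties $X$ and $\hX$ are irreducible of the same dimension. Let $\T$ be adapted to $x$. The elements $\alpha^N$ ($\alpha\in\T$) and $\gamma_p$ of $Z$ are algebraically independent, so this dimension is at least $|\T|+k$.

Suppose that $m=0$. By Lemma \ref{lem_generation} at $A^{1/2}=1$ and Theorem \ref{thm_center}, the cotangent space at $\hx$ is spanned by the $|\T|+s+k$ elements
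$$d\log(\alpha^N)\quad(\alpha\in\T^\times),\qquad d(e^N),\ d(e'^N)\quad(e\in\T^0),\qquad d\gamma_p\quad(p\in\Pin).$$
The $d\alpha_\partial$ are not needed, since $\alpha_\partial^N$ is a product of elements $\alpha^N$ with $\alpha\in\T^\times$. Put $\theta_e=d\log(K_e^N)=\sum_\alpha\kappa_e(\alpha)\,d\log(\alpha^N)$. The identity \eqref{eq_norm} holds in $\Sk^\times$, and its left side is $e^Ne'^N$ times a central unit, so it vanishes to second order at $\hx$. Differentiating gives
$$\theta_e=0\quad\text{for a quadrilateral},\qquad T_N'(h_p)\,d\gamma_p=(\lambda_e-\lambda_e^{-1})\theta_e\quad\text{for }e=e_p\in\T^0.$$
The $\kappa_e$ are linearly independent by Lemma \ref{lem_exchange}(1). In the second case $T_N'(h_p)\neq0$, by Lemma \ref{lem_adapted}(3) and because $m=0$. So these $s$ linear relations are independent. The cotangent space has dimension at most $|\T|+k$, and $\hx$ is smooth.

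Suppose now that $p\in\Pin_2$. By Lemma \ref{lem_rank}, the tangent space $T_{\hx}\hX$ is cut out in $T_xX\oplus\C^n$ by $n$ linear equations. One of them is $T_N'(h_p)\,d\gamma_p=\pm\,d\tr\rho(\gamma_p)$. It is trivial, because $T_N'(h_p)=0$ and $\pm1$ are critical points of the trace on $\SL_2(\C)$. Hence $\dim T_{\hx}\hX>\dim T_xX\geq\dim\hX$, and $\hx$ is singular.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

\begin{proof}
By Theorem \ref{thm_blocks}, we may work with modules over $H=\Dual^{\otimes\ell}\otimes\B^{\otimes m}$.

\smallskip
(3) The endomorphism algebra of $V_\sigma$ is a tensor product of finite dimensional local $\C$-algebras. It is therefore local, and $V_\sigma$ is indecomposable. The restriction of $V_\sigma$ to the factor of $H$ indexed by $p$ is a sum of copies of $\sigma(p)$, so $V_\sigma$ determines $\sigma$. If $\ell+m\leq1$, then $H$ is $\C$, $\Dual$ or $\B$, and surjectivity follows from the Jordan form and Lemma \ref{lem_kronecker}.

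Suppose that $p\neq p'$ lie in $\Pin_1\cup\Pin_2$. Write $z_p$ for $t_p$ or $\xi_p$, and similarly $z_{p'}$. Let $Y$ be the module with basis $v,z_pv,z_{p'}v$, where $v$ is even for all the gradings and all other actions of the $t,\xi,\eta$ on this basis are zero. It has a unique maximal submodule, so it is indecomposable. Its restriction to the factor $p$ is the sum of two indecomposables of dimensions $2$ and $1$. So $Y$ is not of the form $V_\sigma$.

\smallskip
(4) The weight modules are those killed by $\hx$, that is, by all $t_p$ and all $\xi_p\eta_p$. They are the modules over $(\B/(\xi\eta))^{\otimes m}$. Lemma \ref{lem_kronecker} shows which $V_\sigma$ are weight modules, and that there are no other indecomposable ones if $m\leq1$. If $m\geq2$, the module $Y$ with $p,p'\in\Pin_2$ is a further one.

\smallskip
(5) The elements $t_p,\xi_p,\eta_p$ generate a nilpotent ideal of $H$ with quotient $\C^{2^m}$. The simple modules of this quotient are the stated $V_\sigma$.

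\smallskip
(6) The category of $\Sk(\hx)$-modules is a direct summand of $\overline{\mathcal{C}}$, so projectivity can be tested there. Since $\Dual=P$ and $\B=P\oplus\overline P$, the indecomposable summands of the regular $H$-module are the stated $V_\sigma$.

\smallskip
(1) If $m=0$, Theorem \ref{thm_blocks} gives $\Sk/\hx\Sk\cong\Mat_D(\C)$. If $m>0$, this algebra has $2^m>1$ simple modules, so it is not a matrix algebra. Lemma \ref{lem_smooth} gives the last equivalence.

\smallskip
(2) Since $N\geq3$, both $T_N-2$ and $T_N+2$ have a double root. So $x$ has a lift with $m>0$ if and only if it is central at some puncture, and (1) gives the first assertion.

Let $x\in\mathcal{FAL}$. Then $H=\Dual^{\otimes\ell}$ is the local factor of $Z/\mathfrak{m}_xZ$ at $\hx$, by Lemma \ref{lem_rank}, and full shadows correspond to annihilators in $H$. For $\ell\leq1$, the indecomposable modules are the quotients of $H$ by its proper ideals. For $\ell\geq2$, let $t_1,t_2$ act as $\xi,\eta$ on the indecomposable pairs of dimensions $(1,2)$ and $(2,1)$, and let the other $t_i$ act by zero. The first module has a simple top and the second a simple socle, so both are indecomposable. Their tops have different dimensions, yet both have annihilator $(t_1t_2,t_3,\dots,t_\ell)$.
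\end{proof}

\subsection{Counterexamples to the printed statement}\label{sec_counter}

Let $\bS$ be a disc with two boundary edges and $k$ inner punctures. It satisfies the hypotheses of \cite[Theorem 1.2]{KK}. By Theorem \ref{thm_KQ}, we get a point $x\in X$ by sending the two boundary arcs to $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and its inverse, and the peripheral loops to any matrices with product $1$.

\begin{example}[Item (4)]
Take $k=1$, so that $\rho_x(\gamma_p)=1$, and choose for $h_p$ a double root. Then $m=1$, and there are infinitely many indecomposable weight modules with shadow $\hx$, rather than four. This can be checked without our results. The modules $M^1_{\mu,\varepsilon,n}(\lambda)$ of \cite[Section 4]{KK}, for $\lambda\in\mathbb{CP}^1$, are pairwise nonisomorphic nonsplit extensions of two distinct simple modules. Their endomorphisms are scalars, so the center acts on each of them by scalars.
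\end{example}

\begin{example}[Items (2) and (3)]
Take $k=2$, send the peripheral loops to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and its inverse, and choose double roots for both $h_p$. Then $x\in\mathcal{FAL}$ and $\Sk(\hx)\cong\Mat_D(\C)\otimes\Dual^{\otimes2}$, in agreement with \cite[Section 2.3]{KK}. There are four colorings. However, letting $(t_1,t_2)$ act on $\C^2$ by $(z_1J,z_2J)$, where $J$ is a nonzero nilpotent matrix, gives one indecomposable module for each $[z_1:z_2]\in\mathbb{CP}^1$. The proof of (2) also exhibits two indecomposable modules with the same full shadow. The step which fails in \cite{KK} is the assumption that an indecomposable module over a tensor product of algebras is a tensor product of modules.
\end{example}

\begin{remark}
One should not expect a longer list of colors to repair item (3). Each vertex of the separated quiver of $H$ (see \cite[Section X.2]{ARS}) has valency $\ell+2m$. If $\ell+2m\geq3$, its components are neither Dynkin nor Euclidean, so $H$ has wild representation type.
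\end{remark}

\end{document}
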